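\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Tilt}{\mathrm{Tilt}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\tw}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf Ideals of affine vertex algebras and tensor ideals\\[2pt]
of tilting modules associated with $\fsl_{4}$}
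\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify all tensor ideals in the category of tilting modules for
quantum $\fsl_{4}$, and all ideals of the universal affine vertex
algebra of $\fsl_{4}$ at every admissible level. Along the way, for
any simple Lie algebra we classify the tensor ideals generated on the
minimal nilpotent orbit. In the simply-laced case the nonzero ones are
counted by the Catalan number of the Weyl group.
\end{abstract}

\section{Introduction}

Let $\g$ be a finite-dimensional simple Lie algebra over $\C$, and let
$V^{k}(\g)$ be its universal affine vertex algebra of level $k$. The
levels at which $V^{k}(\g)$ is simple were found by Gorelik and Kac
\cite{gk}, and generators of the maximal ideal have recently been
determined at all noncritical levels (see \cite{max}). Much less is
known about the other ideals. There is a parallel problem for the
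category $\Tilt$ of tilting modules over the quantum group of $\g$ at
a root of unity, namely, to find all tensor ideals of morphisms.
Coulembier showed in \cite{cou} that, for matching parameters, the two
problems are equivalent.

In this paper we solve both problems for $\g=\fsl_{4}$. The root of
unity may have any odd order $\ell\ge 5$, and the level may be any
admissible number.

The thick tensor ideals of $\Tilt$, which are collections of objects,
were classified by Ostrik \cite{o1} in terms of Kazhdan--Lusztig
cells, and they are finite in number. Tensor ideals of morphisms are
much finer. Coulembier, Etingof and Ostrik \cite{ceo} classified the
prime ones, and they studied the classification of all tensor ideals
in rank two. In view of the complexity they found in type $B_{2}$,
they suggested that a full classification might be intractable from
rank three on. As far as we know, none has been carried out beyond
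rank two.

For $\fsl_{4}$ the answer is short. We show that the ideals are the
lower sets of a ranked poset $\Pi$ with the following elements, where
$m,n\ge 2$:
$$
\begin{array}{c|ccccccc}
\mbox{degree}&0&1&2&3&4&5&6\\ \hline
\mbox{elements}&a_{0}&a_{1}&a_{2}&\theta,\ x_{n}^{\pm}&
\beta^{\pm},\ y_{m}&\alpha_{1},\alpha_{2},\alpha_{3}&z
\end{array}
$$
The elements $\theta,\beta^{\pm},\alpha_{i}$ form the poset of
positive roots. Three infinite families are attached to it, by
$a_{2}>x_{n}^{\pm}>\beta^{\pm}$ and by
$\theta>y_{m}>\alpha_{1},\alpha_{3}$. All the relations are given in
Definition \ref{dPi}.

Tensor ideals correspond to subfunctors of $\Hom({\bf 1},-)$. We
compute this functor by means of Bezrukavnikov's description \cite{be}
of tilting modules through coherent sheaves, and of Ostrik's canonical
basis \cite{o2} in the equivariant $K$-group of the nilpotent cone.
For the small orbits we remove the origin from the cone, which reduces
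the computation to Kostant's theorem \cite{ko} on Lie algebra
cohomology. For the subregular orbit we find a recursion for the
canonical basis. Infinite families of a similar kind were discovered
in affine type $B_{2}$ by Lusztig \cite{l3}, who worked with the same
polynomials that appear in Ostrik's basis.

The appearance of the root poset is not special to $\fsl_{4}$. For an
arbitrary $\g$, consider the tensor ideals generated by morphisms into
tilting modules attached to the closure of the minimal nilpotent
orbit. We prove that the nonzero ones correspond to the lower sets of
a poset of positive long roots. For $\g\ne\fsl_{4}$ of rank at least
three this is only a part of the lattice of tensor ideals, and we do
not determine the rest.

The paper is arranged as follows. In Section 2 we collect the results
that we need from \cite{cou}, \cite{o2} and \cite{be}, and we treat
the minimal orbit for every $\g$. In Section 3 we treat the remaining
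orbits of $\fsl_{4}$ and prove the two classification theorems.

\section{Tensor ideals and the minimal nilpotent orbit}

This section begins with the translation of the problem into one about
perverse coherent sheaves. We then solve the part of it that belongs
to the minimal orbit.

Let $G$ be the adjoint group of $\g$, with Weyl group $W$, positive
roots $\Phi^{+}$ and highest root $\theta$. Set $\nu=|\Phi^{+}|$, and
let $\varrho$ be the half sum of the positive roots. Let $\ell$ be an
odd integer greater than the Coxeter number, and prime to $3$ in type
$G_{2}$. Let $\Tilt$ be the braided monoidal category of tilting
modules for Lusztig's quantum group of $\g$ at a primitive $\ell$-th
root of unity.

\begin{de}
A {\em tensor ideal} of $\Tilt$ is a family of subspaces of the spaces
$\Hom(X,Y)$ which is stable under composition and tensor product with
arbitrary morphisms. The zero ideal and the unit ideal are included.
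We write $P=\Hom({\bf 1},-)$.
\end{de}

The following is Theorem 3.1.1 of \cite{cou}:

\begin{thm}\label{tcou}
The map $\mathcal{J}\mapsto\mathcal{J}({\bf 1},-)$ is an isomorphism
from the lattice of tensor ideals of $\Tilt$ onto the lattice of
subfunctors of $P$. A morphism $X\rightarrow Y$ lies in $\mathcal{J}$
if and only if the adjoint morphism
${\bf 1}\rightarrow Y\otimes X^{*}$ does.
\end{thm}

Let $\cN\subset\g$ be the nilpotent cone and let
$\pi:\widetilde{\cN}\rightarrow\cN$ be the Springer resolution. The
group $G\times\C^{*}$ acts on both, with
$(g,s)x=s^{-2}\mathrm{Ad}(g)x$. All sheaves are equivariant for this
group. Let $t$ be the tautological character of $\C^{*}$, so that
linear functions on $\g$ have weight $t^{2}$. We write $\tw{j}$ for
the twist by $t^{j}$, and we set
$$u=t^{-1}.$$

Let $O$ be a nilpotent orbit and let $(e,h,f)$ be an
$\fsl_{2}$-triple with $e\in O$. The stabilizer of $e$ in
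$G\times\C^{*}$ is $U\rtimes(Z\times\C^{*})$. Here $U$ is unipotent,
$Z$ is the centralizer of the triple in $G$, and $\C^{*}$ is embedded
by $s\mapsto(s^{h},s)$. An irreducible $Z$-module $\sigma$, with $U$
and $\C^{*}$ acting trivially, defines a vector bundle $\cV_{\sigma}$
on $O$. We set $a(O)=\frac{1}{2}\mathrm{codim}_{\cN}\,O$. The slice
$S=(e+\g^{f})\cap\cN$ is stable under $Z\times\C^{*}$, the map
$G\times S\rightarrow\cN$ is smooth, and $\C[S]$ is generated by
functions of weights $t^{j}$ with $j\ge 2$.

Next we recall from \cite{o2}, Section 2, the canonical basis of the
equivariant $K$-group of $\cN$. For $\lambda$ in the root lattice, let
$e^{\lambda}$ be the class of the derived direct image of the line
bundle of weight $\lambda$ on $\widetilde{\cN}$. For $\lambda$
dominant, let $\nu_{\lambda}$ be the number of positive roots
orthogonal to $\lambda$, and set
$$N_{\lambda}=(-t)^{\nu-\nu_{\lambda}}e^{\lambda}.$$
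These classes form a basis over $\Z[t,t^{-1}]$. The $G$-invariant
global sections of $N_{\lambda}$ have character $\delta_{\lambda,0}$.
The duality $\mathbb{D}=R\mathcal{H}om(-,\cO_{\cN})$, composed with a
Chevalley involution, gives an involution of the $K$-group which sends
$t$ to $t^{-1}$. We call it the bar involution. There is a unique
bar-invariant element
\begin{equation}\label{ecan}
C(\lambda)=N_{\lambda}+\sum_{\mu\ne\lambda}b_{\mu,\lambda}N_{\mu}
\quad\mbox{with } b_{\mu,\lambda}\in u\Z[u].
\end{equation}
It is the image of the Kazhdan--Lusztig element of $m_{\lambda}$, the
shortest element of the double coset $W\lambda W$ in the affine Weyl
group.

Let $T_{w}$ be the indecomposable tilting modules in the block of
${\bf 1}$, indexed by minimal coset representatives $w$ in the affine
Weyl group. The following is due to Bezrukavnikov (\cite{be},
Theorems 1 and 2 and Section 3.2), and it builds on \cite{abg}. We use
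the middle perverse $t$-structure on $\cN$ (see \cite{ab}), normalized
so that $\cO_{\cN}$ is perverse.

\begin{thm}\label{tbe}
The derived category of coherent sheaves on $\widetilde{\cN}$ has a
$t$-structure, called exotic, whose heart $\cE$ is a category of
finite length with simple objects $E_{w}\tw{j}$, where
$E_{1}=\cO_{\widetilde{\cN}}$, such that the following hold.

(i) $\Hom(E_{x},E_{y}\tw{j}[i])=0$ for $i\ne j$, and there are
isomorphisms, compatible with composition,
$$\Hom(T_{x},T_{y})\cong
\bigoplus_{i\ge 0}\Hom(E_{x},E_{y}\tw{i}[i]).$$

(ii) $R\pi_{*}$ is $t$-exact. It kills $E_{w}$ unless $w=m_{\lambda}$
for some $\lambda$, and $\IC_{\lambda}=R\pi_{*}E_{m_{\lambda}}$ is a
simple perverse sheaf. This gives a bijection between the dominant
$\lambda$ and the pairs $(O,\sigma)$. The orbit $O$ is the one
attached in \cite{l2} to the two-sided cell of $m_{\lambda}$.

(iii) Up to sign, the classes of the $E_{w}$ form the Kazhdan--Lusztig
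basis of the antispherical module, and
$[\IC_{\lambda}]=\pm C(\lambda)$.
\end{thm}

The vanishing in (i) expresses the absence of higher extensions
between tilting modules. By (i), the Hom spaces are graded, and so is
$P$. We write $T(\lambda)$ or $T(O,\sigma)$ for $T_{m_{\lambda}}$, and
$\IC(O,\sigma)$ for $\IC_{\lambda}$. Computing the Euler form with (i)
and (iii) gives the usual formula $\sum_{w}n_{w,x}n_{w,y}$, in
antispherical Kazhdan--Lusztig polynomials, for the graded dimension
of $\Hom(T_{x},T_{y})$. In particular, for $\lambda\ne\mu$,
\begin{equation}\label{emu}
\dim\Hom^{1}(T(\lambda),T(\mu))
=\mbox{the coefficient of $u$ in }b_{\mu,\lambda}+b_{\lambda,\mu}.
\end{equation}

\begin{lem}\label{lmixed}
Every object $M$ of $\cE$ has a finite decreasing filtration $(M^{j})$
such that $M^{j}/M^{j+1}$ is a direct sum of objects $E_{w}\tw{j}$.
Every morphism of degree $i\ge 2$ between the modules $T_{w}$ is a sum
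of composites of morphisms of degree one.
\end{lem}

\begin{proof}
Since $\Ext^{1}(E_{x}\tw{i},E_{y}\tw{j})=0$ unless $j=i+1$, the first
assertion follows by rearranging a composition series.

The derived category of $\cE$ is equivalent to that of coherent
sheaves on $\widetilde{\cN}$ (see \cite{mr}). Hence a class in
$\Ext^{i}(E_{x},E_{y}\tw{i})$ is a Yoneda product of some
$\phi\in\Ext^{i-1}(E_{x},M)$ and $\psi\in\Ext^{1}(M,E_{y}\tw{i})$ with
$M\in\cE$. As $\Ext^{i-1}(E_{x},M/M^{i-1})=0$, we may replace $M$ by
$M^{i-1}$. As $\Ext^{1}(M^{i},E_{y}\tw{i})=0$, we may then replace it
by $M^{i-1}/M^{i}$. The second assertion follows by induction on $i$.
\end{proof}

Set $\cN^{\circ}=\cN\setminus\{0\}$. For a complex $\cF$, denote by
$\chi(\cF)$ the character of $\C^{*}$ on
$\sum_{i}(-1)^{i}H^{i}(\cN^{\circ},\cF)^{G}$.

\begin{lem}\label{lP}
The functor $P$ vanishes on every indecomposable tilting module other
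than the $T(\lambda)$. Let $\lambda$ correspond to $(O,\sigma)$, and
set $a=a(O)$ and $p_{\lambda}(u)=\sum_{i}\dim P^{i}(T(\lambda))u^{i}$.

(a) $P^{i}(T(\lambda))=H^{i}(\cN,\IC_{\lambda})^{G}$, this space has
weight $u^{i}$, and morphisms act on it through $R\pi_{*}$. Thus
$p_{\lambda}(-u)=\pm b_{0,\lambda}$ for $\lambda\ne 0$.

(b) Away from the boundary of $O$, we have
$\IC_{\lambda}=\cV_{\sigma}\tw{-a}[-a]$.

(c) Assume $O\ne 0$. Then $P^{i}(T(\lambda))$ is zero for $i\ge\nu$
and equals $H^{i}(\cN^{\circ},\IC_{\lambda})^{G}$ for $i<\nu$.
Moreover,
$$\chi(\IC_{\lambda})=p_{\lambda}(-u)-u^{2\nu}p_{\lambda}(-u^{-1}).$$
\end{lem}

\begin{proof}
The first assertion and (a) follow from Theorem \ref{tbe} with $x=1$.

As $C(\lambda)$ is bar-invariant, $\mathbb{D}\IC_{\lambda}$ is the
Chevalley twist of $\IC_{\lambda}$. The symplectic volume forms
identify the canonical sheaves of $O$ and $\cN$ with
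$\cO_{O}\tw{\dim O}$ and $\cO_{\cN}\tw{2\nu}$. Hence $\mathbb{D}$
sends $\cV_{\sigma}\tw{r}[-a]$ to $\cV_{\sigma^{*}}\tw{-r-2a}[-a]$.
This forces $r=-a$, which proves (b).

If $O\ne 0$, the simple perverse sheaf $\IC_{\lambda}$ has cohomology
sheaves only in degrees $<\nu$, and local cohomology at $0$ only in
degrees $>\nu$. The long exact sequence of local cohomology gives the
first part of (c). By local duality,
$H^{i}_{\{0\}}(\IC_{\lambda})^{G}$ is dual to
$H^{2\nu-i}(\cN,\mathbb{D}\IC_{\lambda})^{G}\tw{2\nu}$. So it has
weight $u^{i}$ and dimension $\dim P^{2\nu-i}(T(\lambda))$. The same
exact sequence now gives the formula for $\chi$.
\end{proof}

\begin{lem}\label{lsocle}
Exactly one module $T(0,\sigma)$ has $P(T(0,\sigma))\ne 0$. This space
is spanned by an element $z$ of degree $\nu$. The element $z$ spans a
subfunctor, which is contained in every nonzero subfunctor of $P$.
\end{lem}

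\begin{proof}
The sheaf $\IC(0,\sigma)$ is the $G$-module $\sigma$, placed at the
origin in degree $\nu$. This gives the first two assertions. As $P$
has no other element of degree $\ge\nu$, the span of $z$ is a
subfunctor. The injective hull of ${\bf 1}$ is a tilting module in the
lowest cell (see \cite{apw}, \cite{o1}), so $z$ is the embedding of
${\bf 1}$ into its injective hull. A nonzero morphism
${\bf 1}\rightarrow T$ is injective, and therefore $z$ factors through
it.
\end{proof}

For the rest of this section $O=O_{\min}$ is the orbit of a root
vector $e\in\g_{\theta}$, and $h=\theta^{\vee}$. Let
$\g=\g_{-2}\oplus\cdots\oplus\g_{2}$ be the grading by $h$ and let $L$
be the Levi subgroup with Lie algebra $\g_{0}$. Then $Z$ is the kernel
of $\theta$ on $L$, and $U$ has Lie algebra $\fu=\g_{1}\oplus\g_{2}$.
Set $c=\tw{\varrho,\theta^{\vee}}$, so that $\dim O_{\min}=2c$ and
$a(O_{\min})=\nu-c$.

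\begin{de}
Let $\Phi_{l}^{+}$ be the set of positive long roots. We give it the
order generated by the relations $\beta>s_{\alpha}\beta$, where
$\alpha$ is a simple root with $\tw{\alpha,\beta^{\vee}}=1$. We also
define a graded algebra
$$A=H^{\bullet}(\fu)/H^{\ge c}(\fu).$$
\end{de}

In the simply-laced case $\Phi_{l}^{+}$ is the usual root poset.

\begin{lem}\label{lkostant}
We have $A=\bigoplus_{\beta\in\Phi_{l}^{+}}A_{\beta}$, where the
$A_{\beta}$ are pairwise non-isomorphic irreducible $Z$-modules and
$A_{\beta}$ has degree $c-\tw{\varrho,\beta^{\vee}}$. The algebra $A$
is generated by $A^{1}=\g_{1}^{*}$. Its $Z$-stable ideals are the sums
$\bigoplus_{\beta\in J}A_{\beta}$, for $J$ a lower set of
$\Phi_{l}^{+}$.
\end{lem}

\begin{proof}
Set $\Phi_{w}=\Phi^{+}\cap w(-\Phi^{+})$. By Kostant's theorem
\cite{ko}, $H^{\bullet}(\fu)$ is the sum of the irreducible
$L$-modules of highest weights $w\varrho-\varrho$, for those $w\in W$
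such that $\Phi_{w}$ consists of roots of $\fu$. The highest weight
vector is the class of $\bigwedge_{\gamma\in\Phi_{w}}e_{\gamma}^{*}$.
The map $w\mapsto\beta=w^{-1}\theta$ is a bijection from these $w$
onto the long roots, and
$$\sum_{\gamma\in\Phi_{w}}\tw{\gamma,\theta^{\vee}}
=c-\tw{\varrho,\beta^{\vee}}.$$
If $\beta>0$, then $\theta\notin\Phi_{w}$, so the degree $|\Phi_{w}|$
equals this number and is less than $c$. If $\beta<0$, then
$\theta\in\Phi_{w}$, so the degree is one less than this number and is
at least $c$. This gives the decomposition and shows that $A^{1}$
generates $A$.

As $L=Z\cdot\theta^{\vee}(\C^{*})$, each $A_{\beta}$ is irreducible
under $Z$. If two of them are isomorphic under $Z$, then
$w'\varrho-w\varrho$ is a multiple of $\theta$. Comparing lengths, we
get $w'=w$ or $w'=s_{\theta}w$. The second case gives
$\beta'=-\beta$ and cannot occur.

It remains to determine $A^{1}A_{\beta}$. Suppose that $A_{\beta'}$
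occurs in it. Then $w'\varrho=w\varrho-\gamma$ for a root $\gamma$ of
$\g_{1}$. Comparing lengths, we get
$\tw{w\varrho,\gamma^{\vee}}=1$. Hence $\alpha=w^{-1}\gamma$ is
simple, $w'=ws_{\alpha}$, $\beta'=s_{\alpha}\beta$ and
$\tw{\alpha,\beta^{\vee}}=1$. Conversely, for such an $\alpha$ the
root $w\alpha$ belongs to $\g_{1}$, and
$\Phi_{ws_{\alpha}}=\Phi_{w}\cup\{w\alpha\}$. So the highest weight
vector of $A_{s_{\alpha}\beta}$ lies in $A^{1}A_{\beta}$.
\end{proof}

\begin{prop}\label{pmin}
We have $P(T(O_{\min},\sigma))=(A\otimes\sigma)^{Z}$, with $A^{j}$
placed in degree $\nu-c+j$. A morphism
$T(O_{\min},\sigma)\rightarrow T(O_{\min},\sigma')$ of degree $j$ acts
on $P$ as the cup product with an element of
$(H^{j}(\fu)\otimes\sigma^{*}\otimes\sigma')^{Z}$. Every element of
$(\g_{1}^{*}\otimes\sigma^{*}\otimes\sigma')^{Z}$ arises in this way
from a morphism of degree one.
\end{prop}

\begin{proof}
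The orbit $O_{\min}$ is closed in $\cN^{\circ}$, and
$H^{j}(O_{\min},\cV_{\sigma})^{G}=(H^{j}(\fu)\otimes\sigma)^{Z}$. So
the first assertion follows from Lemma \ref{lP}.

A morphism of degree $j$ acts through a $G$-invariant class of weight
$u^{j}$ in $\Ext^{j}_{\cN^{\circ}}(\cV_{\sigma},\cV_{\sigma'})$. The
local-to-global spectral sequence for these groups has
$$E_{2}^{p,r}=H^{p}\left(\fu,\ \Ext^{r}_{\C[S]}(\C,\C)
\otimes\sigma^{*}\otimes\sigma'\right)^{Z}.$$
The weights $u^{i}$ of $\Ext^{r}_{\C[S]}(\C,\C)$ satisfy $i\ge 2r$,
and those of $\bigwedge^{p}\fu^{*}$ satisfy $i\ge p$. Thus the weight
$u^{p+r}$ occurs only for $r=0$. Our class therefore comes from
$\Ext^{j}_{O_{\min}}(\cV_{\sigma},\cV_{\sigma'})$, which proves the
second assertion.

For the last assertion, let $E$ be the simple object of $\cE$ with
$R\pi_{*}E=\IC(O_{\min},\sigma)$. Let $M\in\cE$ be the zeroth exotic
cohomology of $E\otimes\g$, where $\g$ is the adjoint $G$-module with
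trivial action of the factor $\C^{*}$. Since $R\pi_{*}$ is $t$-exact
and $\IC(O_{\min},\sigma)\otimes\g$ is perverse, we have
$$R\pi_{*}M=\IC(O_{\min},\sigma)\otimes\g.$$
Apply $R\pi_{*}$ to the filtration of Lemma \ref{lmixed} and take the
fiber at $e$. By Lemma \ref{lP}(b) we get the filtration of
$\sigma\otimes\g$ by weights, so that $M^{j}$ gives
$\sigma\otimes\g_{\ge j}$. Hence $M^{-2}/M^{0}$ gives the extension
\begin{equation}\label{eext}
0\rightarrow\sigma\otimes\g_{-1}\rightarrow
\sigma\otimes(\g/\g_{\ge 0})\rightarrow
\sigma\otimes\g_{-2}\rightarrow 0.
\end{equation}
The extension class of $M^{-2}/M^{0}$ is a matrix whose entries lie in
groups $\Ext^{1}(E_{x},E_{y}\tw{1})$, that is, they are morphisms of
degree one. So, for every $Z$-map
$\sigma\otimes\g_{-1}\rightarrow\sigma'$, the push-out of (\ref{eext})
comes from a morphism of degree one. Now $\g_{-2}=\C f$ is a trivial
$Z$-module, and the class of (\ref{eext}) is given by the isomorphism
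$\g_{1}\rightarrow\g_{-1}$, $x\mapsto[x,f]$. Hence these push-outs
exhaust $\Hom_{Z}(\sigma\otimes\g_{1},\sigma')$.
\end{proof}

Let ${\bf I}$ be Ostrik's thick tensor ideal \cite{o1} attached to the
closure of $O_{\min}$. The module $T(O,\sigma)$ belongs to ${\bf I}$
exactly when $O$ is $O_{\min}$ or $0$. We say that a tensor ideal is
{\em generated on the minimal orbit} if it is generated by morphisms
whose targets lie in ${\bf I}$.

\begin{thm}\label{tmin}
For every simple Lie algebra $\g$, the poset of nonzero tensor ideals
generated on the minimal orbit is isomorphic to the lattice of lower
sets of $\Phi_{l}^{+}$. If $\g$ is simply laced, with degrees
$d_{1}\le\cdots\le d_{r}$, the number of these ideals is the Catalan
number
$$\prod_{i=1}^{r}\frac{d_{r}+d_{i}}{d_{i}}.$$
\end{thm}

\begin{proof}
Since ${\bf I}$ is stable under tensor products with arbitrary
objects, Theorem \ref{tcou} identifies these tensor ideals with the
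subfunctors of $P$ generated by their values on ${\bf I}$. These are
the same as the subfunctors of the restriction of $P$ to ${\bf I}$. By
Lemma \ref{lsocle} and Proposition \ref{pmin}, the nonzero ones
correspond to the $Z$-stable ideals of $A$: every ideal gives a
subfunctor, and every subfunctor gives a $Z$-submodule which is stable
under multiplication by $A^{1}$. Now apply Lemma \ref{lkostant}. The
number of lower sets of a root poset is given in \cite{cp}.
\end{proof}

\begin{rem}\label{rmin}
The proof shows more precisely that the modules $T(O_{\min},\sigma)$
on which $P$ is nonzero are indexed by $\beta\in\Phi_{l}^{+}$. On the
module indexed by $\beta$, the space $P$ is one-dimensional, of degree
$\nu-\tw{\varrho,\beta^{\vee}}$. The subfunctor generated by this line
contains the line indexed by $\beta'$ if and only if $\beta'\le\beta$.
\end{rem}

\section{Tensor ideals and vertex algebra ideals for $\fsl_{4}$}

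From now on $G=PGL_{4}$, so that $\nu=6$. We compute $P$ on the two
orbits not yet covered, we find the relations among all the elements
obtained, and we then pass to vertex algebras.

The nilpotent orbits form a chain. Their Jordan types are
$(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$, $(1,1,1,1)$, with $a=0,1,2,3,6$
and with $Z=1,\ \C^{*},\ PGL_{2},\ GL_{2},\ G$, respectively. The
regular orbit gives only the module ${\bf 1}$. For the orbit $(2,2)$
we write $\sigma_{m}$ for the irreducible $PGL_{2}$-module of
dimension $2m+1$.

Let $(O,O')$ be one of the pairs
\begin{equation}\label{epairs}
((3,1),(2,2)),\qquad ((2,2),(2,1,1)).
\end{equation}
Let $e'\in O'$, with group $Z'$ and slice $S'$. The derived algebra of
$\mathrm{Lie}\,Z'$ is $\fsl_{2}$, and $e'+x\in O$ for every nonzero
nilpotent $x\in\fsl_{2}$. Orbit closures in $\fsl_{4}$ are normal
\cite{kp}, so the cone $S'\cap\overline{O}$ is an irreducible surface.
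It is therefore $e'$ plus the nilpotent cone of $\fsl_{2}$, and
\begin{equation}\label{eslice}
S'\cap O\cong(\C^{2}\setminus\{0\})/\{\pm 1\}
\end{equation}
as an $SL_{2}$-variety. The unipotent part of the stabilizer in
$SL_{2}$ acts trivially on the fiber of any $\cV_{\sigma}$. For the
first pair this holds because $\cV_{\sigma}$ has rank one. For the
second pair it holds because $x$ lies in the nilradical of the
centralizer of $e'+x$.

Let $j$ be the inclusion of $O$ into $O\cup O'$. Since $O'$ has
codimension two, the restriction of $\IC(O,\sigma)$ to $O\cup O'$ is
the sheaf $j_{*}\cV_{\sigma}$, with the shift and twist of Lemma
\ref{lP}(b). By smooth base change, the restriction of
$R^{1}j_{*}\cV_{\sigma}$ to $S'$ is $H^{1}(S'\cap O,\cV_{\sigma})$.

\begin{lem}\label{lext}
Let $(O,O')$ be one of the pairs (\ref{epairs}) and assume that
$\dim\sigma'\ge 3$. Then every morphism of degree one between
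$T(O,\sigma)$ and $T(O',\sigma')$, in either direction, acts as zero
on $P$.
\end{lem}

\begin{proof}
By Lemma \ref{lP}(a) and duality, it suffices to show that every
extension of a twist of $\IC(O',\sigma')$ by $\IC(O,\sigma)$ splits.
Such an extension has no subobject or quotient supported on the
boundary of $O'$. It is thus the intermediate extension of its
restriction to the complement of that boundary, and we may work there.
As $j_{*}\cV_{\sigma}$ has depth two along $O'$, its class lies, up to
twist, in
$$\Ext^{2}(\cV_{\sigma'},j_{*}\cV_{\sigma})
=\Hom(\cV_{\sigma'},R^{1}j_{*}\cV_{\sigma}).$$
A nonzero class gives an $SL_{2}$-embedding of $\sigma'$ into the part
of $H^{1}(S'\cap O,\cV_{\sigma})$ killed by the maximal ideal of $e'$.

By (\ref{eslice}), this cohomology group is a direct sum of copies of
the even and odd parts of
$$H^{1}(\C^{2}\setminus\{0\},\cO)
=\bigoplus_{i\ge 0}(\mathrm{Sym}^{i}\C^{2})^{*}.$$
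The elements killed by all quadratic forms are those with $i\le 1$.
As $\sigma'$ is an irreducible $SL_{2}$-module of dimension at least
three, the class is zero.
\end{proof}

\begin{prop}\label{p22}
Let $O$ be the orbit $(2,2)$. The graded dimension of
$P(T(O,\sigma_{m}))$ is $u^{2}$ for $m=0$, it is $0$ for $m=1$, and it
is $u^{4}$ for $m\ge 2$.
\end{prop}

\begin{proof}
Write $\cV=\cV_{\sigma_{m}}$. In terms of matrix units, take
$e'=E_{14}$, $e=E_{14}+E_{23}$ and $h=\mathrm{diag}(1,1,-1,-1)$. We
have
$$\chi(\IC(O,\sigma_{m}))
=u^{2}\left(\chi(Rj_{*}\cV)+\chi(R^{1}j_{*}\cV)\right).$$

The nilradical of the centralizer of $e$ is abelian. It is
$\sigma_{0}\oplus\sigma_{1}$, in weight $t^{2}$. So $\chi(Rj_{*}\cV)$
is the multiplicity of $\sigma_{m}$ in
\begin{equation}\label{eopen}
(1-u^{2})\left(1-u^{2}\sigma_{1}+u^{4}\sigma_{1}-u^{6}\right).
\end{equation}

Next, filter $R^{1}j_{*}\cV$ by the subsheaves killed by the powers of
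the ideal of $O'=O_{\min}$. The sum of the fibers at $e'$ of the
successive quotients is $M=H^{1}(S'\cap O,\cV)$, in which each
irreducible $Z'$-module has finite multiplicity. With $\fu$ as in
Section 2, we get
$$\chi(R^{1}j_{*}\cV)
=\sum_{i}(-1)^{i}\,\mathrm{ch}\,(H^{i}(\fu)\otimes M)^{Z'}.$$
The variety $S'\cap O$ is the $Z'$-orbit of $e$. The stabilizer is
$T_{0}\exp(\C E_{23})$, where $T_{0}$ consists of the classes of the
matrices $\mathrm{diag}(a,b,b,a)$. Thus
$$(H^{i}(\fu)\otimes M)^{Z'}
=\left(H^{1}(\C E_{23},H^{i}(\fu))\otimes\sigma_{m}\right)^{T_{0}},$$
where $\C^{*}$ acts on the right side through $h$. The weights of
$T_{0}$ on $\sigma_{m}$ are $(a/b)^{l}$ with $|l|\le m$, each with
multiplicity one.

By Kostant's theorem, the weights of $H^{1}(\C E_{23},H^{i}(\fu))$ are
the $w\varrho-\varrho$ for which $w$ has length $i+1$ and
$\mu=2w\varrho$ satisfies $\mu_{2}<\mu_{3}$. Here $\mu$ is a
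permutation of $(3,1,-1,-3)$. Such a weight has
$l=(\mu_{1}+\mu_{4})/2$, and it contributes
$-\mathrm{sgn}(w)u^{4-\mu_{1}-\mu_{2}}$ when $|l|\le m$. The weights
with $l\ge 0$ are
$$
\begin{array}{c|l|l}
l&\mu&\mbox{contribution}\\ \hline
0&(3,-1,1,-3),\ (1,-3,3,-1)&u^{2}+u^{6}\\
0&(-1,-3,3,1),\ (-3,-1,1,3)&-2u^{8}\\
1&(3,-3,1,-1),\ (-1,-3,1,3)&-u^{4}+u^{8}\\
2&(3,-3,-1,1),\ (1,-3,-1,3)&u^{4}-u^{6}
\end{array}
$$
The symmetry $\mu\mapsto(-\mu_{4},-\mu_{3},-\mu_{2},-\mu_{1})$ shows
that $l$ and $-l$ contribute equally. Hence $\chi(R^{1}j_{*}\cV)$
equals
$$u^{2}+u^{6}-2u^{8},\qquad u^{2}-2u^{4}+u^{6},\qquad u^{2}-u^{6}$$
for $m=0$, $m=1$ and $m\ge 2$, respectively. Adding the terms from
(\ref{eopen}), we find that $\chi(\IC(O,\sigma_{m}))$ equals
$u^{2}-u^{10}$, $0$ and $u^{4}-u^{8}$, respectively. The proposition
now follows from Lemma \ref{lP}(c).
\end{proof}

For the orbit $(3,1)$ we compute with the canonical basis. We write
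weights as elements of $\Z^{4}$ modulo $(1,1,1,1)$, and we let
$\lambda^{*}$ be the image of $\lambda$ under the diagram
automorphism. Define
$$\lambda_{0}=(2,1,1,0),\ \ \lambda_{1}=(3,1,0,0),\ \
\lambda_{2}=(4,0,0,0),\ \ \lambda_{n+3}=\lambda_{n}+(4,0,0,0).$$

\begin{lem}\label{lsub}
The weights attached to the orbit $(3,1)$ are the $\lambda_{n}$ and
the $\lambda_{n}^{*}$ for $n\ge 0$.
\end{lem}

\begin{proof}
The two-sided cell of the subregular orbit consists of the elements
$\ne 1$ with a unique reduced expression (see \cite{l1}, \cite{l2}).
In affine type $A_{3}$ these expressions run around the Coxeter
diagram in one direction. Such an element is shortest in its double
coset exactly when it begins and ends with $s_{0}$. So we obtain
$(s_{0}s_{3}s_{2}s_{1})^{n}s_{0}$ and its image under the diagram
automorphism. On vectors with coordinate sum zero, we have
$s_{0}(0)=(1,0,0,-1)$, and $s_{0}s_{3}s_{2}s_{1}$ acts by
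$(a,b,c,d)\mapsto(a+1,c,d,b-1)$. Iterating this map gives the
$\lambda_{n}$.
\end{proof}

Set $v=-u$, $q=v^{-2}$, $[2]=v+v^{-1}$ and $[3]=v^{2}+1+v^{-2}$. With
$x_{1}x_{2}x_{3}x_{4}=1$, define
$$R_{\lambda}=\sum_{w\in W}w\Big(x^{\lambda}
\prod_{i<j}\frac{1-qx_{j}/x_{i}}{1-x_{j}/x_{i}}\Big).$$
By Weyl's formula, the global sections of $e^{\lambda}$ have character
$R_{\lambda}/\prod_{i\ne j}(1-qx_{i}/x_{j})$. Hence
$e^{\lambda}=(R_{\lambda}/R_{0})e^{0}$ over $\Q(v)$. We identify
$e^{\lambda}$ with $v^{6}R_{\lambda}$, so that
$N_{\lambda}=v^{\nu_{\lambda}}R_{\lambda}$. The bar involution fixes
$[V]e^{0}$ for every $G$-module $V$, and the constant $v^{6}R_{0}$ is
invariant under $v\mapsto v^{-1}$. So the bar involution becomes the
substitution $v\mapsto v^{-1}$, with the $x_{i}$ fixed. We shall use
the following straightening rules (see \cite{o2}, 2.2), in which only
two adjacent coordinates are shown:
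\begin{equation}\label{estr}
R_{(a,a+1)}=qR_{(a+1,a)},\qquad
R_{(a,a+2)}=qR_{(a+2,a)}+(q-1)R_{(a+1,a+1)}.
\end{equation}

For a dominant $\kappa\in\Z^{3}$, define
$N'_{\kappa}=v^{\nu_{\kappa}}R_{\kappa}$ in the same way, using the
variables $x_{2},x_{3},x_{4}$. These are multiples of the
Hall--Littlewood polynomials. If $\epsilon_{1},\epsilon_{2},
\epsilon_{3}$ are the elementary symmetric functions of these
variables, then $N'_{000}=[2][3]$, $N'_{100}=[2]\epsilon_{1}$ and
$N'_{110}=[2]\epsilon_{2}$. Set
$$[k;\kappa]=v^{\nu_{\kappa}}R_{(k,\kappa)}.$$
This equals $N_{(k,\kappa)}$ whenever $k>\kappa_{1}$.

\begin{lem}\label{lbar}
Let $g$ be a bar-invariant symmetric polynomial in
$x_{2},x_{3},x_{4}$, and suppose that
$$x_{1}^{k}\,g\prod_{j=2}^{4}(1-v^{2}x_{j}/x_{1})
=\sum_{i,\kappa}c_{i,\kappa}(v)\,x_{1}^{i}N'_{\kappa}.$$
Then the element $F_{k}(g)=\sum_{i,\kappa}c_{i,\kappa}(v)[i;\kappa]$
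is bar-invariant.
\end{lem}

\begin{proof}
By the definition of $R_{\lambda}$, the element $F_{k}(g)$ is the sum
over $S_{4}/S_{3}$ of the translates of
$$x_{1}^{k}\,g\prod_{j=2}^{4}
\frac{(1-v^{2}x_{j}/x_{1})(1-v^{-2}x_{j}/x_{1})}{1-x_{j}/x_{1}}.$$
This expression is bar-invariant.
\end{proof}

\begin{prop}\label{p31}
(a) The graded dimension of $P(T(\lambda_{n}))$ is $u$ for $n=0$, it
is $0$ for $n=1$, and it is $u^{3}$ for $n\ge 2$.

(b) For $\eta=(5,2,1,0)$, the graded dimension of $P(T(\eta))$ is
$u^{4}$.

(c) For $n\ge 2$ we have $\Hom^{1}(T(\lambda_{n}),T(\eta^{*}))=0$.
\end{prop}

\begin{proof}
The Pieri rule for Hall--Littlewood polynomials (\cite{mac}, III.3)
gives
\begin{align*}
\epsilon_{1}N'_{100}&=N'_{200}+(1+q)N'_{110},\qquad
\epsilon_{2}N'_{110}=N'_{220}+(1+q)N'_{211},\\
\epsilon_{2}N'_{100}&=\epsilon_{1}N'_{110}=[2]N'_{210}+qN'_{111},\\
\epsilon_{1}N'_{210}&=N'_{310}+v^{-1}N'_{220}+v^{-1}N'_{211},\\
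\epsilon_{2}N'_{210}&=N'_{320}+v^{-1}N'_{311}+v^{-1}N'_{221}.
\end{align*}
Multiplication by $\epsilon_{3}$ adds $(1,1,1)$ to $\kappa$. Therefore
\begin{align*}
F_{k}(N'_{000})={}&[k;000]-v^{2}[3]\,[k-1;100]+v^{4}[3]\,[k-2;110]
-v^{6}[k-3;111],\\
F_{k}(N'_{100})={}&[k;100]-v^{2}[k-1;200]-(1+v^{2})[k-1;110]\\
&+v^{4}[2]\,[k-2;210]+v^{2}[k-2;111]-v^{6}[k-3;211],\\
F_{k}(N'_{110})={}&[k;110]-v^{2}[2]\,[k-1;210]-[k-1;111]\\
&+v^{4}[k-2;220]+(v^{2}+v^{4})[k-2;211]-v^{6}[k-3;221].
\end{align*}
For $n\ge 1$, write $\lambda_{n}=(k,\kappa)$ and set
$D_{n}=F_{k}(N'_{\kappa})$.

If $n\ge 3$, then $k\ge 6$, and every term $[i;\kappa']$ of $D_{n}$
has $i>\kappa'_{1}$. So each term is a basis element different from
$N_{0}$. If $n=2$, the only exception is the last term, which is
$-v^{6}[1;111]=-v^{3}N_{0}$. If $n=1$, then by (\ref{estr}),
\begin{align*}
[2;200]&=v^{-1}N_{2200},&[1;210]&=v^{-3}N_{2110},\\
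[1;111]&=v^{-3}N_{0},&[0;211]&=v^{-6}N_{2110}+(v^{-7}-v^{-5})N_{0},
\end{align*}
and therefore
$$D_{1}=N_{3100}-vN_{2200}-N_{2110}+vN_{0}.$$

In every case $D_{n}$ is congruent to
$N_{\lambda_{n}}-N_{\lambda_{n-1}}$ modulo
$\sum_{\mu}v\Z[v]N_{\mu}$. By Lemma \ref{lbar} and the uniqueness in
(\ref{ecan}), we obtain
\begin{equation}\label{erec}
C(\lambda_{n})=C(\lambda_{n-1})+D_{n}\quad\mbox{for }n\ge 1.
\end{equation}
As $m_{\lambda_{0}}=s_{0}$, we have $C(\lambda_{0})=N_{2110}-vN_{0}$.
Thus $b_{0,\lambda_{n}}$ equals $u$, $0$ and $u^{3}$ for $n=0$, $n=1$
and $n\ge 2$, respectively. Lemma \ref{lP}(a) gives (a).

The polynomial
$g=N'_{210}-vN'_{111}=\epsilon_{1}\epsilon_{2}-[3]^{2}\epsilon_{3}$ is
bar-invariant, and
\begin{align*}
F_{5}(g)={}&[5;210]-v[5;111]
-v^{2}\left([4;310]+v^{-1}[4;220]-(v+v^{3})[4;211]\right)\\
&+v^{4}\left([3;320]+v^{-1}[3;311]-(v+v^{3})[3;221]\right)
-v^{6}\left([2;321]-v[2;222]\right).
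\end{align*}
Here $[3;320]=v^{-1}N_{3320}$, $[3;311]=v^{-1}N_{3311}$,
$[2;321]=v^{-3}N_{3221}$ and $[2;222]=v^{-3}N_{0}$. So all
coefficients but the first lie in $v\Z[v]$, and $F_{5}(g)$ is the
element
\begin{align}\label{eeta}
C(\eta)={}&N_{5210}-vN_{5111}-v^{2}N_{4310}-vN_{4220}
+(v^{3}+v^{5})N_{4211}\nonumber\\
&+v^{3}N_{3320}+v^{2}N_{3311}-(v^{3}+v^{5}+v^{7})N_{3221}
+v^{4}N_{0}.
\end{align}
This proves (b).

By (\ref{erec}) and (\ref{eeta}), every weight $\mu$ occurring in
$C(\lambda_{n})$ or in $C(\eta)$ satisfies $\mu_{2}-\mu_{4}\le 3$. The
weights $\eta^{*}=(5,4,3,0)$ and $\lambda_{n}^{*}$ for $n\ge 2$ do not
satisfy this inequality. Hence $b_{\eta^{*},\lambda_{n}}=0$ and
$b_{\lambda_{n},\eta^{*}}=b_{\lambda_{n}^{*},\eta}=0$. Now (c) follows
from (\ref{emu}).
\end{proof}

\begin{de}\label{dPi}
Let $\alpha_{1},\alpha_{2},\alpha_{3}$ be the simple roots, and set
$\beta^{+}=\alpha_{1}+\alpha_{2}$ and
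$\beta^{-}=\alpha_{2}+\alpha_{3}$. Let $\Pi$ be the poset consisting
of the six positive roots and of symbols $a_{0},a_{1},a_{2},z$,
$x_{n}^{\pm}$ $(n\ge 2)$ and $y_{m}$ $(m\ge 2)$, with the following
covering relations:
\begin{gather*}
a_{0}>a_{1}>a_{2}>\theta,\qquad
\theta>\beta^{+}>\alpha_{1},\alpha_{2},\qquad
\theta>\beta^{-}>\alpha_{2},\alpha_{3},\qquad
\alpha_{1},\alpha_{2},\alpha_{3}>z,\\
a_{2}>x_{n}^{+}>\beta^{+},\qquad a_{2}>x_{n}^{-}>\beta^{-},\qquad
\theta>y_{m}>\alpha_{1},\alpha_{3}.
\end{gather*}
\end{de}

We can now prove our main theorem:

\begin{thm}\label{tmain}
Let $\g=\fsl_{4}$ and let $\ell\ge 5$ be odd. The lattice of tensor
ideals of $\Tilt$ is isomorphic to the lattice of lower sets of $\Pi$.
\end{thm}

\begin{proof}
By Lemma \ref{lsocle}, Remark \ref{rmin}, Proposition \ref{p22}, Lemma
\ref{lsub} and Proposition \ref{p31}, the value of $P$ on each
indecomposable tilting module has dimension at most one. We label the
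modules on which it is nonzero as follows.
\begin{itemize}
\item The regular orbit gives $a_{0}={\bf 1}$, in degree $0$.
\item The orbit $(3,1)$ gives $a_{1}=T(\lambda_{0})$, in degree $1$.
For $n\ge 2$ it gives $T(\lambda_{n})$ and $T(\lambda_{n}^{*})$, in
degree $3$. These will be the $x_{n}^{\pm}$.
\item The orbit $O=(2,2)$ gives $a_{2}=T(O,\sigma_{0})$, in degree
$2$, and $y_{m}=T(O,\sigma_{m})$ for $m\ge 2$, in degree $4$.
\item The minimal orbit gives $\theta$, the $\beta^{\pm}$ and the
$\alpha_{i}$, in degrees $3$, $4$ and $5$.
\item The zero orbit gives $z$, in degree $6$.
\end{itemize}
Write $T\succeq T'$ if some morphism $T\rightarrow T'$ maps $P(T)$
onto $P(T')$. This is a partial order on the labels, and the
subfunctors of $P$ are its lower sets. By Theorem \ref{tcou}, it
remains to show that $\succeq$ is the order of $\Pi$.

By Lemma \ref{lmixed}, each covering relation comes from a morphism of
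degree one. The element $a_{0}$ is the greatest one, and $z$ is the
least one by Lemma \ref{lsocle}. So every element other than $a_{0}$
is covered by an element of the preceding degree, and every element
other than $z$ covers an element of the next degree. Each of the
degrees $0,1,2,6$ contains a single element. This determines all
covering relations except those from degree $3$ to degree $4$ and from
degree $4$ to degree $5$. The relations among the six roots are given
by Remark \ref{rmin}.

The diagram automorphism preserves $\succeq$. It fixes each $y_{m}$,
since $\sigma_{m}$ is determined by its dimension. By Proposition
\ref{p31}(b), $T(\eta)$ and $T(\eta^{*})$ are two elements of degree
$4$, and they are interchanged by this automorphism. They are
therefore $\beta^{+}$ and $\beta^{-}$ in some order. It follows from
the shape of the root poset that $\alpha_{1}$ and $\alpha_{3}$ are
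interchanged as well. We label $T(\lambda_{n})$ with the sign of
$T(\eta)$, and $T(\lambda_{n}^{*})$ with the opposite sign.

Lemma \ref{lext}, for the first pair in (\ref{epairs}), shows that no
$x_{n}^{\pm}$ covers any $y_{m}$. Hence $y_{m}$ is covered by $\theta$
and by nothing else. By Proposition \ref{p31}(c) and symmetry,
$x_{n}^{\pm}$ does not cover $\beta^{\mp}$. Hence $x_{n}^{\pm}$ covers
$\beta^{\pm}$ and nothing else.

Finally, the root $\alpha_{2}$ corresponds in Lemma \ref{lkostant} to
$w=s_{1}s_{3}$. The highest weight of $A_{\alpha_{2}}$ is
$-\alpha_{1}-\alpha_{3}$, so $\dim A_{\alpha_{2}}=3$. Lemma
\ref{lext}, for the second pair, shows that $y_{m}$ does not cover
$\alpha_{2}$. Thus $y_{m}$ covers $\alpha_{1}$ or $\alpha_{3}$, and by
symmetry it covers both.
\end{proof}

Recall that the admissible levels for $\fsl_{4}$ are the numbers
$k=-4+p/p'$ with $p,p'$ coprime positive integers and $p\ge 4$. They
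include all nonnegative integers.

\begin{thm}\label{tva}
Let $k$ be an admissible level. The lattice of ideals of the vertex
algebra $V^{k}(\fsl_{4})$ is isomorphic to the lattice of lower sets
of $\Pi$.
\end{thm}

\begin{proof}
By the Sugawara construction, the ideals of $V^{k}(\fsl_{4})$ are
exactly its submodules over the affine Lie algebra. Take first
$k=\ell-4$ with $\ell$ a large odd integer. By \cite{cou}, Theorem
3.5.3, the lattice of submodules of the vacuum module of this level is
isomorphic to the lattice of tensor ideals of $\Tilt$. So the
assertion holds for this level by Theorem \ref{tmain}.

Now let $k=-4+p/p'$ be any admissible level. The weight $k\Lambda_{0}$
is noncritical, dominant and regular for the dot action. Its integral
Weyl group is of affine type $A_{3}$, with Coxeter generators
$s_{1},s_{2},s_{3}$ and the reflection in $p'\delta-\theta$. Fiebig
\cite{fi} proved that a noncritical block of category $\cO$ containing
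a dominant weight depends only on the integral Coxeter system and on
the stabilizer of that weight, with simple objects matched by their
Weyl group labels. In the block of $k\Lambda_{0}$, the Verma module
$M(k\Lambda_{0})$ is the projective cover of $L(k\Lambda_{0})$. The
module $V^{k}(\fsl_{4})$ is its largest quotient having no composition
factor $L(s_{i}\cdot k\Lambda_{0})$ for $i=1,2,3$. This description is
preserved by Fiebig's equivalences. Hence the lattice of submodules of
$V^{k}(\fsl_{4})$ does not depend on $k$.
\end{proof}

\begin{rem}
The classification can be written as a list. Four of the ideals are
$0$ and those generated by $a_{0}$, $a_{1}$ and $a_{2}$. Every other
ideal is given by a unique quadruple $(J,X^{+},X^{-},Y)$. Here $J$ is
one of the $14$ lower sets of the root poset, and $X^{+},X^{-},Y$ are
subsets of $\{2,3,\dots\}$, subject only to the conditions
\begin{gather*}
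X^{\pm}\ne\emptyset\Rightarrow\beta^{\pm}\in J,\qquad
Y\ne\emptyset\Rightarrow\alpha_{1},\alpha_{3}\in J,\\
\theta\in J\Rightarrow Y=\{2,3,\dots\}.
\end{gather*}
Such an ideal is finitely generated if and only if $X^{+}$ and $X^{-}$
are finite and either $Y$ is finite or $\theta\in J$.
\end{rem}

\begin{thebibliography}{APW}

\bibitem[APW]{apw}
H. H. Andersen, P. Polo and K. Wen, Injective modules for quantum
algebras, {\em Amer. J. Math.} {\bf 114} (1992), 571--604.

\bibitem[AB]{ab}
D. Arinkin and R. Bezrukavnikov, Perverse coherent sheaves,
{\em Mosc. Math. J.} {\bf 10} (2010), 3--29.

\bibitem[ABG]{abg}
S. Arkhipov, R. Bezrukavnikov and V. Ginzburg, Quantum groups, the
loop Grassmannian, and the Springer resolution, {\em J. Amer. Math.
Soc.} {\bf 17} (2004), 595--678.

\bibitem[B]{be}
R. Bezrukavnikov, Cohomology of tilting modules over quantum groups
and $t$-structures on derived categories of coherent sheaves,
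{\em Invent. Math.} {\bf 166} (2006), 327--357.

\bibitem[CP]{cp}
P. Cellini and P. Papi, ad-nilpotent ideals of a Borel subalgebra II,
{\em J. Algebra} {\bf 258} (2002), 112--121.

\bibitem[C]{cou}
K. Coulembier, Tensor ideals, Deligne categories and invariant theory,
{\em Selecta Math.} {\bf 24} (2018), 4659--4710.

\bibitem[CEO]{ceo}
K. Coulembier, P. Etingof and V. Ostrik, Tensor ideals of abelian type
and quantum groups, arXiv:2511.08859.

\bibitem[F]{fi}
P. Fiebig, The combinatorics of category $\cO$ over symmetrizable
Kac--Moody algebras, {\em Transform. Groups} {\bf 11} (2006), 29--49.

\bibitem[GK]{gk}
M. Gorelik and V. Kac, On simplicity of vacuum modules, {\em Adv.
Math.} {\bf 211} (2007), 621--677.

\bibitem[K]{ko}
B. Kostant, Lie algebra cohomology and the generalized Borel--Weil
theorem, {\em Ann. of Math.} {\bf 74} (1961), 329--387.

\bibitem[KP]{kp}
H. Kraft and C. Procesi, Closures of conjugacy classes of matrices are
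normal, {\em Invent. Math.} {\bf 53} (1979), 227--247.

\bibitem[L1]{l1}
G. Lusztig, Some examples of square integrable representations of
semisimple $p$-adic groups, {\em Trans. Amer. Math. Soc.} {\bf 277}
(1983), 623--653.

\bibitem[L2]{l2}
G. Lusztig, Cells in affine Weyl groups IV, {\em J. Fac. Sci. Univ.
Tokyo} {\bf 36} (1989), 297--328.

\bibitem[L3]{l3}
G. Lusztig, Nonlocal finiteness of a $W$-graph, {\em Represent.
Theory} {\bf 1} (1997), 25--30.

\bibitem[Ma]{mac}
I. G. Macdonald, {\em Symmetric Functions and Hall Polynomials},
second edition, Oxford University Press, 1995.

\bibitem[MR]{mr}
C. Mautner and S. Riche, On the exotic $t$-structure in positive
characteristic, {\em Int. Math. Res. Not.} (2016), 5727--5774.

\bibitem[MI]{max}
Maximal ideals of universal affine vertex algebras, preprint,
arXiv:2612.10317.

\bibitem[O1]{o1}
V. Ostrik, Tensor ideals in the category of tilting modules,
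{\em Transform. Groups} {\bf 2} (1997), 279--287.

\bibitem[O2]{o2}
V. Ostrik, On the equivariant $K$-theory of the nilpotent cone,
{\em Represent. Theory} {\bf 4} (2000), 296--305.

\end{thebibliography}

\end{document}
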